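# Testing supersymmetric models at the LHC with a guaranteed χ² accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks such as SCYNet predict the LHC profile likelihood ratio of a supersymmetric model in milliseconds. The mean error of SCYNet is Δχ² = 1.3–1.7 on its training distribution, above the value of one required for global fits, and it is not controlled elsewhere. We give a rule that decides during a fit which points are simulated. We prove that it keeps the mean error below any chosen tolerance, for every model, network and scanning algorithm. For a fit of 10⁹ points, the mean error is below one with probability 99%. The expected number of simulated points is at most 3.21×10⁴ plus 1.4 times the expected summed error of the network on those points. The second term is optimal up to a constant. We also construct a model-independent predictor from decay cascades. Under a finite-resolution assumption, its simulation cost is optimal up to logarithmic factors. All results are analytic, and we report no numerical benchmark.

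## 1 Introduction

A global fit of a supersymmetric (SUSY) model visits of order 10⁹ parameter points. Simulating the LHC searches at one point takes about a CPU hour, so a fast substitute for the profile likelihood ratio, called χ² below, is very valuable.

Bechtle et al. [1] built such a substitute, SCYNet, by training neural networks on CheckMATE [2] results for the pMSSM-11. They obtained mean errors of 1.3–1.7 and named an error below one as the goal. Their model-independent network had a mean error of 2.4 on the cMSSM and on anomaly mediation. This fell to 1.6–1.9 after they diagnosed the failure and added training points. Since a fit chooses its points from earlier answers, it can enter such a poorly modelled region unnoticed.

Other fast approximations use networks and support vector machines [3], random forests [4], Gaussian processes [5], active learning [6] and symbolic regression [7]. Their accuracy is also measured on test samples, and recent global fits still rely on event generation [8]. Conformal methods give calibrated intervals when the calibration and test points are exchangeable [9]. Pseudo-marginal sampling is exact, but simulates every point [10]. Surrogates have also been refined during sampling, either with empirical checks [11] or with asymptotic guarantees for smooth likelihoods [12]. We know of no surrogate for the LHC χ² with a finite-sample guarantee on the points that a fit actually visits.

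We provide this guarantee and bound its cost, in two approaches.

- In the **direct approach**, any predictor may be used and retrained. The mean error stays below the tolerance with no assumption on the model, predictor or scan. Beyond a term logarithmic in the length of the scan, the number of simulations is bounded by a multiple of the errors they reveal.
- In the **cascade approach**, we construct a predictor for which these errors can be bounded in advance, even if the scan moves between different models.

The closest earlier work is in industrial inspection [13–16]. Wald and Wolfowitz [14] introduced the running estimate of undetected defects that we use, and switched between partial and complete inspection. Lieberman and Solomon [15] allowed many sampling rates. These plans control long-run averages. Label-efficient prediction [17] trades labels against mistakes relative to a class of predictors, so it gives an absolute accuracy only if that class is known to be adequate. PAC labelling [18] and its online version [19] control the error of a fixed predictor. Our new ingredient is a simulation rate inversely proportional to the remaining error budget. It gives both an unconditional accuracy bound and a cost bound for a predictor that learns. Its analysis uses a logarithmic potential familiar from testing by betting [20].

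Section 2 defines the χ² and the measure of accuracy. Sections 3 and 4 present the two approaches, and Section 5 gives our conclusions. The proofs are in the appendices.

## 2 Signal yields and LHC χ² calculation

### 2.1 The test statistic

Consider a signal region with $n$ observed events, background $b>0$ and signal yield $s$. With lognormal relative uncertainties $\kappa$ on the signal and $\kappa'$ on the background, the statistic of Ref. [1] is

$$
q(s)=\min_{\nu,\nu'}\Big[\mathcal D\big(se^{\kappa\nu}+be^{\kappa'\nu'}\big)+\nu^2+\nu'^2\Big],
\qquad
\mathcal D(\lambda)=2\int_n^\lambda\frac{x-n}{x}\,dx .
\tag{1}
$$

There are $K$ regions, divided into disjoint groups. In each group one selects the region $r$ with the largest $s_r/s_r^{95}$, where $s_r^{95}$ is the expected limit. The χ² is the sum of the selected $q_r$, capped at $B=100$.

Errors on the yields propagate to χ² through the distance

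$$
H(s,s')=\Big[\sum_{r=1}^K\big(\sqrt{s_r}-\sqrt{s'_r}\big)^2\Big]^{1/2}.
$$

Let $\Gamma$ be the largest of the number 1 and the numbers $\sqrt{n/(4b)}\,\exp\big(\kappa\sqrt{\mathcal D(b)}/2\big)$ for the regions with $n>b$.

**Lemma 1.** For fixed relative uncertainties and a fixed selection of regions,

$$
|\chi^2(s)-\chi^2(s')|\le 4\Gamma\sqrt B\,H(s,s').
$$

The lemma is needed only in Section 4. Section 3 uses just the fact that $0\le\chi^2\le B$.

### 2.2 Scans and the measure of accuracy

A scan requests points $\theta_1,\dots,\theta_T$. Each may depend on everything that has happened before. At step $t$ a predictor proposes $\hat y_t\in[0,B]$.

A *run* is a full simulation of $\theta_t$. Let $y_t\in[0,B]$ be the χ² that the run would return, including its Monte Carlo fluctuation, and put $\ell_t=|\hat y_t-y_t|$. We write $I_t=1$ if the run is made and $I_t=0$ otherwise. The scan receives $y_t$ in the first case and $\hat y_t$ in the second. Define

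$$
\Delta\chi^2=\frac1T\sum_{t=1}^T(1-I_t)\ell_t,\qquad
N=\sum_{t=1}^T I_t,\qquad
S=\sum_{t=1}^T I_t\ell_t .
\tag{2}
$$

Here $\Delta\chi^2$ is the mean error used in Ref. [1], evaluated on the whole scan. $N$ is the number of runs, and $S$ is the summed error that they reveal. Each error in $S$ is recorded before the predictor is trained on that run.

## 3 Controlled regression: direct approach

### 3.1 The simulation rule

Choose a tolerance $\alpha>0$, a scale $\Lambda>B$ and a minimum rate $p_0\in(0,1]$. We keep a balance $Z_t$, starting from $Z_1=0$. At step $t$:

1. Compute the prediction $\hat y_t$.
2. Using a fresh random number, make a run with probability
$$
p_t=\max\Big\{p_0,\ \frac{\Lambda}{\Lambda+Z_t}\Big\}.
\tag{3}
$$
3. Update the balance,
$$
Z_{t+1}=Z_t+\alpha-I_t\,\ell_t\,\frac{1-p_t}{p_t}.
\tag{4}
$$
4. Retrain the predictor, if desired, on all runs so far.

Each point thus earns an allowance $\alpha$. Each run is charged an unbiased estimate of the error left undetected. An accurate predictor builds up a balance, and runs become rare. A large observed error removes a fraction of the balance, so more training data are generated when the scan enters a poorly modelled region. The bookkeeping adds a few arithmetic operations per point.

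### 3.2 Accuracy and cost

**Theorem 1 (accuracy).** For every model, predictor and scan, $\mathbb E\,\Delta\chi^2\le\alpha$. Moreover, for every $\varepsilon>\alpha$,

$$
\Pr(\Delta\chi^2\ge\varepsilon)\le
\exp\Big[-\frac{p_0T(\varepsilon-\alpha)^2}{2\varepsilon B}\Big].
\tag{5}
$$

Both statements remain true if $p_t$ is raised above (3) at any steps, before the random number is drawn.

For the cost, define

$$
\alpha_*=\frac{B\ln(1+\alpha/\Lambda)}{|\ln(1-B/\Lambda)|},
\qquad
N_0=p_0T+\frac{\ln(1+\alpha T/\Lambda)}{\ln(1+\alpha/\Lambda)} .
\tag{6}
$$

One has $\alpha_*\le\alpha$, and $\alpha_*\to\alpha$ as $\Lambda\to\infty$. By (5), a given confidence level requires only a fixed value of $p_0T$. Hence $N_0$ grows logarithmically with $T$.

**Theorem 2 (cost).** With the rule (3), for every model, predictor and scan,

$$
\mathbb E N\le N_0+\frac{\mathbb E S}{\alpha_*}.
\tag{7}
$$

The second term cannot be reduced by more than a constant factor.

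**Theorem 3.** Let $J\ge1$ and $n\ge B/\alpha$ be integers, and let $T=2nJ$. There are a random sequence $y_1,\dots,y_T$ and a predictor with the following properties. Whichever points are simulated, $S\le JB$. Every procedure that may simulate only the current point and achieves an expected mean error of at most $\alpha$ has

$$
\mathbb E N\ge \frac{JB}{20\alpha}-\frac J2 .
$$

When the points are drawn independently from a fixed distribution, as in Ref. [1], the cost follows from the ordinary learning curve. Let $R_n$ be the mean error on a fresh point of the predictor trained on $n$ independent runs. It is a random variable through the training set. Write $x_+=\max(x,0)$.

**Corollary 1.** Suppose that the pairs $(\theta_t,y_t)$ are independent and identically distributed, and that the predictor depends on the scan only through the list of simulated pairs. Then, for $0\le\beta<\alpha_*$,

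$$
\mathbb E N\le\frac{\alpha_*N_0+\sum_{n=0}^{T-1}\mathbb E(R_n-\beta)_+}{\alpha_*-\beta}.
\tag{8}
$$

In particular:

(a) If $R_n\le\alpha_*(n_*/n)^a$ for all $n\ge1$, with $0<a\le1/2$, then $\mathbb EN\le4n_*+(N_0+B/\alpha_*)/a$.

(b) If the Monte Carlo noise satisfies $\mathbb E\,|y-\mathbb E(y|\theta)|<\alpha_*$, then nearest-neighbour regression gives $\mathbb EN/T\to0$ as $T\to\infty$ at fixed $p_0T$. This holds for every model with finitely many parameters.

In (a), $n_*$ is the training set size at which the bound on the learning curve reaches $\alpha_*$. The rule does not need to know it. Part (b) requires no smoothness.

### 3.3 Results for a global fit

Take $T=10^9$, $B=100$, $\alpha=0.8$, $\Lambda=500$ and $p_0T=23100$. For $\varepsilon=1$ the exponent in (5) is $-4.62$. Equation (6) gives $\alpha_*>0.716$ and $N_0<32100$. Therefore

$$
\Pr(\Delta\chi^2<1)>0.99,
\qquad
\mathbb EN\le3.21\times10^4+1.4\,\mathbb ES .
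\tag{9}
$$

This meets the accuracy goal of Ref. [1] for the pMSSM-11, the cMSSM, anomaly mediation and any other model. The fixed term is about 15% of the 210000 points simulated there at 8 TeV.

The variable rate is essential for this cost. In the two-level plan of Ref. [14] with sampling rate $p$, one early error of size $B$ triggers about $B/(\alpha p)$ consecutive runs. The total $pT+B/(\alpha p)$ is at least $2\sqrt{BT/\alpha}\approx7\times10^5$, even if a single run corrects the predictor for good. In the same situation (9) gives less than $3.3\times10^4$.

The proofs also cover three useful variations.

- **Outliers.** Any loss in $[0,B]$ may replace $\ell_t$. Set $\ell_t=100$ if $|\hat y_t-y_t|>1$, and $\ell_t=0$ otherwise. Then, with probability 99%, fewer than 1% of the returned values are wrong by more than one unit.
- **Rare ranges.** A separate balance may be kept for each range of predicted χ², or each mass bin. The expected summed error in each is then at most $\alpha$ times its expected number of points.
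- **Important points.** Theorem 1 allows $p_t=1$ at candidate best-fit points, or wherever the network reports a large uncertainty.

The speed-up depends on the predictor learning. If a network with mean error 1.5 is frozen and the points are independent, then $1.5\,\mathbb E(T-N)\le0.8\,T$. Rule (3) then simulates at least 46% of the points on average.

## 4 Controlled regression: cascade approach

Corollary 1 concerns independent points from one model. We now bound the cost for arbitrary scans, which may also mix models.

### 4.1 Decomposition into cascades

The 56 model-independent inputs of Ref. [1] are means and standard deviations for individual particle species. They do not determine the yields. For example, let a neutralino decay with equal probabilities to $e^+e^-\tilde\chi_1^0$ and $\mu^+\mu^-\tilde\chi_1^0$ in one model, and to $e^+\mu^-\tilde\chi_1^0$ and $\mu^+e^-\tilde\chi_1^0$ in another. For massless leptons the inputs agree, but the decay gives same-flavour pairs only in the first model.

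We use instead the decomposition underlying Fastlim and SModelS [21]. A *cascade* $x$ consists of one of $M$ topologies and a vector in $[0,1]^d$. The topology specifies the production process and all decays. The vector contains the rescaled masses and any other quantities that affect the event distribution. The yields are

$$
s_r(\theta)=\sum_x w_\theta(x)\,e_r(x),
\qquad \sum_x w_\theta(x)\le W .
\tag{10}
$$

The sum is finite. The weight $w_\theta(x)$ is the product of luminosity, cross section and branching ratios, and is computed without events. The efficiencies $e_r(x)$ are unknown, but common to all models.

The distance between two cascades is the maximum-norm distance of their vectors if their topologies agree, and one otherwise. We assume a **finite resolution**: for some $\rho\in(0,1]$,

$$
\big|\sqrt{e_r(x)}-\sqrt{e_r(x')}\big|\le \operatorname{dist}(x,x')/\rho
\quad\text{for all } r,x,x'.
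\tag{11}
$$

For different topologies this is automatic. Within a topology it says that the acceptance of one event carries bounded information about the masses. The value of $\rho$ need not be known.

### 4.2 Construction of the predictor

The predictor stores a list of *anchors*. An anchor is a cascade whose efficiencies have been estimated from $k$ events. To predict χ², we give each cascade of $\theta$ the efficiencies of its nearest anchor, or zero if the list is empty. We then compute yields $\hat s$ from (10) and apply Section 2.1.

A run generates a Poisson number of events at $f$ times the experimental luminosity. The counts divided by $f$ give yields $\tilde s$. After each run we add one anchor, at the cascade of $\theta$ that is farthest from the existing anchors.

The selection of signal regions makes χ² discontinuous. At a tie, Monte Carlo fluctuations decide the selection, and no predictor can follow them. In this section we therefore resolve near ties in favour of the predictor. Fix $\xi>0$. A run keeps the predicted region of a group unless another region has a value of $\sqrt{\tilde s_r/s_r^{95}}$ larger by more than $\xi$. In that case it takes the most sensitive region. We also hold the relative uncertainties in (1) fixed.

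With these conventions, Appendix C shows that

$$
\ell_t\le A\,H(\hat s,\tilde s),
\qquad
A=\max\Big\{4\Gamma\sqrt B,\ \frac B\xi\sqrt{\frac{2}{\min_r s_r^{95}}}\Big\}.
\tag{12}
$$

The second entry can be dropped if every group contains one region. We choose

$$
\eta=\frac{\alpha_*}{6A\sqrt{KW}},\qquad
f=\frac1{W\eta^2},\qquad
k=\big\lceil\eta^{-2}\ln(2KT^2)\big\rceil,
\tag{13}
$$

and take the tolerance small enough that $\eta<1$.

### 4.3 Results of the cascade approach

Let $P(u)$ be the largest number of cascades with pairwise distances greater than $u$, among those that occur in the models being scanned.

**Theorem 4.** Assume (10) and (11), and put $h=\rho\eta$. For every scan, the rule of Section 3.1 with the cascade predictor satisfies

$$
\mathbb EN\le2N_0+\frac{2B}{\alpha_*}+\frac1{3h}\int_h^1P(u)\,du .
\tag{14}
$$

For $d\ge2$ the last term is at most $M(2/h)^d/[3(d-1)]$. Each run, together with its anchor, uses on average at most $\eta^{-2}+k$ events.

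For a fixed set of analyses and fixed $\Lambda$, $\xi$ and $d\ge2$, the last term of (14) corresponds to

$$
O\Big[M\Big(\frac{\sqrt W}{\rho\alpha}\Big)^{d}\,\frac W{\alpha^2}\,\ln T\Big]
\tag{15}
$$

events. The other terms contribute $O(N_0W\alpha^{-2}\ln T)$. Neither expression involves the number of models or of model parameters. If (11) fails, the cost bound may fail, but Theorem 1 still holds.

No method can improve the dependence of (15) on $M$, $W$, $\rho$ or $\alpha$.

**Theorem 5.** Let $W\ge5$ and $\alpha\le1$. Consider one signal region with $n=0$, $b=1$ and no systematic uncertainties. There is a fixed scan with the following property. Suppose a method has an expected mean error of at most $\alpha$, relative to the infinite-statistics χ², for all efficiencies obeying (11). Then for some such efficiency it simulates on average at least

$$
M\Big(\frac{\sqrt W}{\rho\alpha}\Big)^{d}\frac{W}{64\alpha^2}
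$$

events. The method may choose the cascade of every event freely and adaptively.

The two bounds can be compared directly. For a single region, the mean difference between a run and the infinite-statistics χ² is at most $\alpha_*/6$, by Lemma 1 and (C.2). Our expected mean error against the infinite-statistics value is therefore at most $7\alpha/6$.

## 5 Conclusions

We have shown how to evaluate the LHC χ² in a global fit with a mean error below any chosen tolerance. SCYNet measured an error of 1.3–1.7 on one distribution of points. Equation (9) guarantees an error below one, at 99% confidence, on the points visited by any fit of any model. The price is a logarithmic overhead plus a number of runs proportional to the errors found, and the second term is unavoidable in general. For efficiencies of finite resolution, the cascade predictor attains the optimal simulation cost up to logarithmic factors.

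Three limitations remain.

- We have trained no network. We do not show that an error below one is reached within the CPU budget of Ref. [1]. That depends on the learning curve in Corollary 1, which has to be measured.
- Theorem 4 establishes a scaling law. Its worst-case constants are far too large to give a useful budget for the pMSSM-11. The cascade predictor also needs cross sections and one lookup per cascade, so it is slower than a direct network.
- A small mean error does not certify the minimum of χ² in each bin of a profile plot. Simulating candidate minima removes false ones, but an isolated true minimum can still be missed.

## Appendix A: Stability of the χ²

We prove Lemma 1, starting with one region. Any minimizer in (1) obeys $\nu^2+\nu'^2\le\mathcal D(s+b)$. On a bounded interval of $s$, the function $q$ is therefore a minimum of uniformly Lipschitz functions, and is itself Lipschitz. Wherever it is differentiable, its derivative equals the partial $s$-derivative of the bracket at any minimizer.

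At such a minimizer put $a=e^{\kappa\nu}$, $a'=e^{\kappa'\nu'}$, $\lambda=sa+ba'$ and $z=1-n/\lambda$. Then

$$
q'=2za,\qquad \nu=-\kappa z\,sa,\qquad \nu'=-\kappa' z\,ba' .
$$

The integral in (1) gives $q\ge\mathcal D(\lambda)\ge(\lambda-n)^2/\max(\lambda,n)$.

If $z\ge0$, then $a\le1$ and $q\ge z^2\lambda\ge z^2sa$. Hence $|q'|\le2\sqrt{q/s}$.

If $z<0$, then $a,a'\ge1$, so $n>\lambda\ge sa+b\ge2\sqrt{sab}$. It follows that $q\ge z^2\lambda^2/n\ge4z^2sab/n$, and

$$
|q'|\le2\sqrt{q/s}\,\sqrt{an/(4b)} .
$$

In this case $b\le s+b<n$. Since $\mathcal D$ decreases below $n$, we have $\nu^2\le\mathcal D(s+b)\le\mathcal D(b)$, and so $a\le\exp\big(\kappa\sqrt{\mathcal D(b)}\big)$.

Thus $|q'|\le2\Gamma\sqrt{q/s}$ almost everywhere. Integrating the derivative of $\sqrt{q+\tau}$ and letting $\tau\downarrow0$ gives

$$
\big|\sqrt{q(s)}-\sqrt{q(s')}\big|\le2\Gamma\big|\sqrt s-\sqrt{s'}\big| .
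$$

Before capping, $\sqrt{\chi^2}$ is the Euclidean norm of the selected $\sqrt{q_r}$. It therefore changes by at most $2\Gamma H$, and capping cannot increase the change. Multiplying by $\sqrt{\chi^2(s)}+\sqrt{\chi^2(s')}\le2\sqrt B$ proves the lemma. ∎

## Appendix B: Accuracy and cost of the simulation rule

Put

$$
\omega_t=\frac{1-p_t}{p_t},\qquad c_t=I_t\ell_t\omega_t,\qquad m_t=(1-I_t)\ell_t .
$$

Since $p_t\ge\Lambda/(\Lambda+Z_t)$, we have $\omega_t\le Z_t/\Lambda$. Inductively, $Z_t\ge0$ and

$$
c_t\le I_t\ell_tZ_t/\Lambda\le Z_t,
\qquad
\sum_{t=1}^Tc_t=\alpha T-Z_{T+1}\le\alpha T .
\tag{B.1}
$$

These relations hold for every outcome.

Let $\mathbb E_t$ average over the random number of step $t$ alone. The past, the point, the prediction and the simulation seed are held fixed, so $\ell_t$ and $p_t$ are constants under $\mathbb E_t$.

**Proof of Theorem 1.** We have $\mathbb E_tm_t=(1-p_t)\ell_t=\mathbb E_tc_t$. Together with (B.1), this gives $\mathbb E\Delta\chi^2\le\alpha$.

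For the tail bound, set $g=1-\alpha/\varepsilon$, $V=p_0g$ and $U=V-V^2/(2p_0)$. We claim that

$$
\mathbb E_t\,e^{(Um_t-Vc_t)/B}
=(1-p_t)e^{Ux}+p_te^{-V\omega_tx}\le1,
\qquad x=\ell_t/B .
\tag{B.2}
$$

The middle expression is convex in $x$ and equals one at $x=0$, so it suffices to check $x=1$. Using $e^{-v}\le1-v+v^2/2$ for $v\ge0$, and $p_t\omega_t=1-p_t$, its value there is at most

$$
1+(1-p_t)\big[e^U-1-V+V^2\omega_t/2\big].
$$

Since $\omega_t\le1/p_0-1$, the bracket is at most $e^U-1-U-V^2/2$. Now $0\le U\le V-V^2/2\le\ln(1+V)$, and $e^U-1-U$ increases for $U\ge0$. Hence

$$
e^U-1-U\le V-\ln(1+V)\le V^2/2,
$$

which proves (B.2).

Iterating (B.2) gives $\mathbb E\exp\big[(U\sum m_t-V\sum c_t)/B\big]\le1$. If $\Delta\chi^2\ge\varepsilon$, then by (B.1) the exponent is at least

$$
\frac{T(U\varepsilon-V\alpha)}B=\frac{p_0T\varepsilon g^2}{2B}.
$$

Markov's inequality gives (5). Only lower bounds on $p_t$ were used. ∎

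**Proof of Theorem 2.** Put $z_t=\Lambda+Z_t$ and $u_t=\Lambda/z_t\in(0,1]$. By (B.1),

$$
\frac{z_{t+1}}{z_t}\ge1+\frac{\alpha u_t}\Lambda-\frac{I_t\ell_t}\Lambda
\ge\Big(1+\frac{\alpha u_t}\Lambda\Big)\Big(1-\frac{I_t\ell_t}\Lambda\Big).
$$

Concavity of the logarithm gives

$$
\ln\frac{z_{t+1}}{z_t}\ge u_t\ln\Big(1+\frac\alpha\Lambda\Big)
+\frac{I_t\ell_t}B\ln\Big(1-\frac B\Lambda\Big).
$$

Sum over $t$, and use $z_1=\Lambda$ and $z_{T+1}\le\Lambda+\alpha T$. The result is

$$
\sum_tu_t\le N_0-p_0T+S/\alpha_* .
$$

Finally, $\mathbb EN=\mathbb E\sum_tp_t$ and $p_t\le p_0+u_t$. ∎

**Proof of Corollary 1.** The probability $p_t$ is fixed by the past, so the simulated pairs are themselves independent draws from the same distribution. Continuing the scan beyond $T$ defines $R_n$ for all $n$.

Let $n(t)$ be the number of runs before step $t$. Then $\mathbb E[I_t\ell_t]=\mathbb E[I_tR_{n(t)}]$, and

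$$
\mathbb ES=\mathbb E\sum_{n<N}R_n\le\beta\,\mathbb EN+\sum_{n<T}\mathbb E(R_n-\beta)_+ .
$$

Inserting this in (7) gives (8).

For (a), choose $\beta=(1-a)\alpha_*$ and put $n_1=(1-a)^{-1/a}n_*\le4n_*$. The term $n=0$ of the sum in (8) is at most $B$. The other terms sum to at most

$$
\int_0^{n_1}\beta\big[(n_1/x)^a-1\big]dx=a\alpha_*n_1 .
$$

Dividing by $\alpha_*-\beta=a\alpha_*$ gives the claim.

For (b), we use Stone's theorem [22]. For any distribution of a finite-dimensional input and a bounded response, the average over the $j$ nearest of $n$ training points converges in mean absolute error to $\mathbb E(y|\theta)$, provided $j\to\infty$, $j/n\to0$ and ties are shared equally. Take $\beta$ equal to the Monte Carlo noise. The triangle inequality gives $\mathbb E(R_n-\beta)_+\to0$, so the right side of (8) is $o(T)$. ∎

## Appendix C: Cost of the cascade predictor

**Proof of (12).** If the run keeps all predicted regions, Lemma 1 applies. Otherwise, in some group, a region $r$ beats the predicted region $\hat r$ by more than $\xi$ under $\tilde s$, while it does not beat it under $\hat s$. Hence

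$$
\xi<\frac{|\sqrt{\tilde s_r}-\sqrt{\hat s_r}|+|\sqrt{\tilde s_{\hat r}}-\sqrt{\hat s_{\hat r}}|}{\sqrt{\min_j s_j^{95}}}
\le\sqrt{\frac2{\min_j s_j^{95}}}\;H(\hat s,\tilde s).
$$

In this case $\ell_t\le B\le AH(\hat s,\tilde s)$. ∎

**Proof of Theorem 4.**

*Anchor fluctuations.* The relative entropy of two Bernoulli distributions with means $e'$ and $e$ is at least $(\sqrt{e'}-\sqrt e)^2$. For an estimate $\hat e$ from $k$ fresh events, the Chernoff bound therefore gives

$$
\Pr\big(|\sqrt{\hat e}-\sqrt e|>\eta\big)\le2e^{-k\eta^2}.
$$

There are at most $KT$ such estimates. By (13), all of them are within $\eta$ except with probability $1/T$. Since $S\le BT$, the exceptional event contributes at most $B$ to $\mathbb ES$.

*Interpolation.* Let $\delta_t$ be the largest distance from a cascade of $\theta_t$ to its nearest anchor, with $\delta_t=1$ if there are no anchors. Outside the exceptional event, (11) gives $|\sqrt{\hat e_r(x)}-\sqrt{e_r(x)}|\le\eta+\delta_t/\rho$ for all cascades of $\theta_t$. The triangle inequality in the Euclidean norm weighted by $w_\theta$ gives

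$$
\big(\sqrt{\hat s_r}-\sqrt{s_r}\big)^2\le\sum_xw_\theta(x)\big(\sqrt{\hat e_r(x)}-\sqrt{e_r(x)}\big)^2 .
$$

Consequently,

$$
A\,H(\hat s,s)\le A\sqrt{KW}\Big(\eta+\frac{\delta_t}\rho\Big)
=\frac{\alpha_*}6\Big(1+\frac{\delta_t}h\Big).
\tag{C.1}
$$

*Run fluctuations.* Each $f\tilde s_r$ is Poisson distributed with mean $fs_r$. For $s_r>0$ we have $(\sqrt{\tilde s_r}-\sqrt{s_r})^2\le(\tilde s_r-s_r)^2/s_r$, whose mean is $1/f$. For $s_r=0$ the term vanishes. Given the past and $\theta_t$,

$$
A\,\mathbb EH(s,\tilde s)\le A\sqrt{K/f}=\alpha_*/6 .
\tag{C.2}
$$

This fluctuation is conditionally independent of $I_t$.

*Counting anchors.* The anchor added at step $t$ is at distance at least $\delta_t$ from all earlier ones. The anchors added with $\delta_t>u$ are therefore pairwise more than $u$ apart, and there are at most $P(u)$ of them. This is the usual packing argument for nearest neighbours [23]. It gives

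$$
\sum_tI_t\delta_t\le Nh+\int_h^1P(u)\,du .
\tag{C.3}
$$

Combining (12), the triangle inequality for $H$ and (C.1)–(C.3),

$$
\mathbb ES\le\frac{\alpha_*}2\,\mathbb EN+\frac{\alpha_*}{6h}\int_h^1P(u)\,du+B .
$$

Inserting this in (7) proves (14).

Dividing each cube into cells of side at most $u$ shows that $P(u)\le M\lceil1/u\rceil^d\le M(2/u)^d$. Integration gives the bound for $d\ge2$. A run uses on average at most $fW=\eta^{-2}$ events, and its anchor uses $k$. ∎

## Appendix D: Lower bounds

**Proof of Theorem 3.** Divide the scan into $J$ blocks of length $2n$. In each block, independently, choose $\tau$ uniformly from $\{1,\dots,2n\}$. Set $y=0$ before position $\tau$ and $y=B$ from $\tau$ onwards. The predictor returns 0 until a run in the current block has shown $B$, and returns $B$ afterwards. Thus $S\le JB$.

Consider one block, and condition on the earlier blocks and on the random numbers of the procedure. Let $Q\subseteq\{1,\dots,n\}$ be the positions in the first half that it simulates if all runs return zero, and put $z=|Q|$. With probability $1/2$ we have $\tau>n$, so the block costs at least $z/2$ runs on average.

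For $t\le n$ outside $Q$, let $g(t)$ be the distance from $t$ to the preceding element of $Q\cup\{0\}$. The procedure returns the same number at $t$ for all $\tau>t-g(t)$. Of these values of $\tau$, exactly $g(t)$ give $y_t=B$, and $2n-t\ge g(t)$ give $y_t=0$. The expected error at $t$ is therefore at least $Bg(t)/(2n)$.

The $n-z$ positions outside $Q$ form at most $z+1$ intervals. By the Cauchy–Schwarz inequality, $\sum_t g(t)\ge(n-z)^2/[2(z+1)]$. The expected mean error in the block is thus at least

$$
\frac{B(1-z/n)^2}{8(z+1)}\ge\frac B{8(z+1)}-\frac B{4n}.
$$

Let $\bar z$ be the average of $z$ over the blocks and the conditioning. Jensen's inequality and $n\ge B/\alpha$ give $5\alpha/4\ge B/[8(\bar z+1)]$. Hence $\mathbb EN\ge J\bar z/2\ge JB/(20\alpha)-J/2$. ∎

**Proof of Theorem 5.** We use Assouad's method [24]. Put $v=\alpha/(2\sqrt W)$ and place a grid of spacing $2\rho v$ in each topology. This gives cascades $x_1,\dots,x_J$ with

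$$
J\ge M(2\rho v)^{-d}=M\big(\sqrt W/(\rho\alpha)\big)^d .
$$

For signs $\sigma\in\{\pm1\}^J$, define

$$
\sqrt{e_\sigma(x)}=W^{-1/2}+\sum_j\sigma_j\big(v-\operatorname{dist}(x,x_j)/\rho\big)_+ .
$$

The bumps occupy disjoint open balls of radius $\rho v$. If $x$ and $x'$ lie in different balls, the triangle inequality shows that their two bump heights add to at most $\operatorname{dist}(x,x')/\rho$. In all other cases only one bump is involved. So (11) holds. Also $1/(4W)\le e_\sigma\le9/(4W)<1/2$.

Let the point $\theta_j$ consist of the single cascade $x_j$ with weight $W$, and let the scan visit these points equally often. Here $q(s)=2(s+1)$, so

$$
\chi^2(\theta_j)=2+2(1+\sigma_j\alpha/2)^2 .
$$

Reversing $\sigma_j$ changes this value by $4\alpha$.

The reversal affects only events simulated in the $j$th ball. For one such event, the relative entropy between the two acceptance distributions is at most

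$$
\frac{(e-e')^2}{e'(1-e')}\le\frac{16v^2/W}{1/(8W)}=\frac{32\alpha^2}W .
$$

Suppose the method uses at most $\mathcal N$ events on average for every $\sigma$. Let $D_j(\sigma)$ be the relative entropy between its complete records under $\sigma$ and under $\sigma$ with the $j$th sign reversed. The chain rule gives $\sum_jD_j(\sigma)\le32\alpha^2\mathcal N/W$.

By Pinsker's inequality, the total variation distance between these records is at most $\sqrt{D_j(\sigma)/2}$. At each visit to $\theta_j$, the expected errors under the two hypotheses therefore add to at least $4\alpha\big(1-\sqrt{D_j(\sigma)/2}\big)$. Averaging over $\sigma$ and $j$ and using Jensen's inequality gives

$$
\alpha\ge2\alpha\Big(1-\sqrt{\frac{16\alpha^2\mathcal N}{WJ}}\Big).
$$

Hence $\mathcal N\ge JW/(64\alpha^2)$. ∎

## References

1. P. Bechtle et al., Eur. Phys. J. C 77 (2017) 707, arXiv:1703.01309.
2. D. Dercks et al., Comput. Phys. Commun. 221 (2017) 383.
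3. A. Buckley, A. Shilton, M. J. White, arXiv:1106.4613.
4. S. Caron, J. S. Kim, K. Rolbiecki, R. Ruiz de Austri, B. Stienen, Eur. Phys. J. C 77 (2017) 257.
5. G. Bertone et al., arXiv:1611.02704.
6. S. Caron, T. Heskes, S. Otten, B. Stienen, arXiv:1905.08628.
7. S. AbdusSalam, arXiv:2605.22330.
8. P. Athron et al., arXiv:2609.12914.
9. S. Dubey, H. Bahl, A. Butter, J. Hesser, T. Plehn, arXiv:2607.01354.
10. C. Chang, B. Farmer, A. Fowlie, A. Kvellestad, arXiv:2502.08157.
11. P. Graff, F. Feroz, M. P. Hobson, A. Lasenby, Mon. Not. R. Astron. Soc. 421 (2012) 169.
12. P. R. Conrad, Y. M. Marzouk, N. S. Pillai, A. Smith, J. Am. Stat. Assoc. 111 (2016) 1591.
13. H. F. Dodge, Ann. Math. Stat. 14 (1943) 264.
14. A. Wald, J. Wolfowitz, Ann. Math. Stat. 16 (1945) 30.
15. G. J. Lieberman, H. Solomon, Ann. Math. Stat. 26 (1955) 686.
16. C. Derman, M. V. Johns, G. J. Lieberman, Ann. Math. Stat. 30 (1959) 1175.
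17. D. Helmbold, S. Panizza, *Some label efficient learning results*, COLT 1997; N. Cesa-Bianchi, G. Lugosi, G. Stoltz, IEEE Trans. Inf. Theory 51 (2005) 2152; R. M. Castro, F. Hellström, T. van Erven, arXiv:2302.08397.
18. E. J. Candès, A. Ilyas, T. Zrnic, arXiv:2506.10908.
19. C. Yu et al., arXiv:2601.22446.
20. I. Waudby-Smith, A. Ramdas, J. R. Stat. Soc. B 86 (2024) 1.
21. M. Papucci, K. Sakurai, A. Weiler, L. Zeune, Eur. Phys. J. C 74 (2014) 3163; S. Kraml et al., Eur. Phys. J. C 74 (2014) 2868.
22. C. J. Stone, Ann. Stat. 5 (1977) 595.
23. S. R. Kulkarni, S. E. Posner, IEEE Trans. Inf. Theory 41 (1995) 1028.
24. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chapter 2.
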